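\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\HSpin}{HSpin}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\case}[1]{\smallskip\emph{\underline{#1}}:}

\begin{document}

\title{Stabilizers of polynomials via dual varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garibaldi and Guralnick proved that, outside a short list, a simple algebraic group acting irreducibly on a vector space is the identity component of the stabilizer of one polynomial. We give a simpler proof, valid over every field. It uses neither the classification of irreducible subgroups nor the case-by-case determination of generic stabilizers. Instead we compare the highest weight orbits of the group and an overgroup by means of their tangent hyperplanes. The key step is Bertini's theorem over $\C$, whose consequence passes to prime characteristic by specialization.
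\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple algebraic group acting irreducibly on $V$. Is there a polynomial on $V$ whose stabilizer in $\GL(V)$ has identity component $G$? The main theorem of Garibaldi and Guralnick \cite{GG15}, which is Theorem \ref{MT} below, says that there is, except in the cases of Tables \ref{few} and \ref{same}. The work lies in finding the overgroups $H>G$ that have the same invariants as $G$.

Over $\C$, such pairs were studied in \cite{Sol} and \cite{Sch}. The proof in \cite{GG15} handles all characteristics by combining Seitz's classification of irreducible triples \cite{Sei}, a theorem on generic stabilizers built on \cite{Ken}, the classification of modules with finitely many orbits \cite{GLMS}, and a finiteness theorem for overgroups that uses the maximal subgroups of the exceptional groups. A shorter determination of the pairs $G<H$ appears in \cite[Th.~14.1]{GG22}, as an application of results on generic stabilizers that rest on the memoir \cite{GL}. None of these results is used here.

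Our argument runs as follows. Let $X_G\subseteq X_H$ be the closed orbits of $G$ and $H$ in $\PP(V^*)$. The vectors in $V$ that define hyperplanes tangent to $X_G$ are zeros of a $G$-invariant, which is then $H$-invariant. If $X_G\ne X_H$, these hyperplanes satisfy fewer conditions than those tangent to $X_H$, and we show that their $H$-translates are dense in $V$ unless $X_H$ contains a line of anticanonical degree at least $1+\frac12\dim X_H$. That inequality leaves a short list of possibilities for $(H,V)$. Tensor products and the case $X_G=X_H$ are dealt with by direct arguments. Besides general theory, we quote the list of modules of dimension at most $\dim G+1$ and classical facts about the complex representations on our short list.

Recovering the highest weight orbit from an invariant is an old strategy for linear preserver problems; see \cite{BGL}. The link between degenerate dual varieties and lines of large anticanonical degree comes from \cite{Ein}, \cite{KM}, and \cite{Snow}. Other borrowed arguments are credited where they occur.

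The statement requires one correction. The row $G_2<\Sp_6$ of Table \ref{same} is missing from the arXiv text of \cite{GG15} that we follow, and the theorem is false without it (Proposition \ref{examples}). That inclusion does appear in \cite[\S14]{GG22}.

\begin{table}[ht]
\begin{tabular}{ccl}
&$p$&(type of $G$, highest weight)\\ \hline
(a)&all&$(A_n,\la_1)$, $(C_n,\la_1)$, $(D_5,\la_5)$, $(A_n,\la_2)$ for even $n\ge4$\\
&$2$&$(B_n,\la_1)$, $(G_2,\la_1)$\\ \hline
(b)&all&$(D_n,\la_1)$, $(A_3,\la_2)$, $(B_3,\la_3)$, $(B_4,\la_4)$\\
&$\ne2$&$(A_1,2\la_1)$, $(B_n,\la_1)$, $(G_2,\la_1)$\\
&$2$&$(A_5,\la_3)$, $(B_5,\la_5)$, $(C_3,\la_3)$, $(D_6,\la_6)$, $(E_7,\la_7)$\\
&$3$&$(A_2,\la_1+\la_2)$, $(C_3,\la_2)$, $(F_4,\la_4)$\\
&$>0$&$(A_1,\la_1+p^i\la_1)$ for $i\ge1$
\end{tabular}
\caption{Representations whose invariants are (a) constant or (b) generated by a quadratic form}\label{few}
\end{table}

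\begin{table}[ht]
\begin{tabular}{cccc}
$G$&$H$&$V$ as an $H$-module&$p$\\ \hline
$\Spin_{11}$&$\HSpin_{12}$&half-spin&all\\
$\PGL_3$&$G_2$&$L(\la_1)$&3\\
$\SO_{2n}$ ($n\ge3$)&$\Sp_{2n}$&$L(\la_2)$&2\\
$G_2$&$\Sp_6$&$L(\la_2)$&2\\
$\SO_8$ or $\Sp_8$&$F_4$&$L(\la_4)$&2\\
$\SL_n$&$\SL_n\ot\SL_n$&$W\ot W'$&$>0$
\end{tabular}
\caption{Irreducible groups $G<H$ with the same invariants}\label{same}
\end{table}

\subsection*{Notation and conventions}
Until \S\ref{main.sec}, the field $k$ is algebraically closed of characteristic $p\ge0$. Groups are smooth and subgroups are closed. A module for a semisimple group is allowed to be a module for its simply connected cover. We write $L(\la)$ for the irreducible module with highest weight $\la$ and number the fundamental weights $\la_i$ as in Bourbaki. For $\SL_n$, the natural module is $W$, and $W'$ is a nontrivial Frobenius twist of $W$ or $W^*$. Our tables and lists describe images in $\GL(V)$, so they do not distinguish modules that differ by an isogeny or a graph automorphism.

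A nonzero dominant weight is \emph{basic} if it is $p$-restricted and, when the Dynkin diagram has an edge of multiplicity $p$, is orthogonal to the long simple roots. (There is no condition if $p=0$.) By Steinberg's tensor product theorems \cite{St}, a simple subgroup of $\GL(V)$ for which $V$ is irreducible and tensor indecomposable has a basic highest weight.

\section{Reminders on invariants and small modules}

For a semisimple group $G\le\GL(V)$ and generic $v\in V$, we have
\begin{equation}\label{dim}
\dim k[V]^G=\dim V-\dim Gv,
\end{equation}
by Rosenlicht's theorem and because $G$ has no characters. Hence, for semisimple $G\le H$, the following are equivalent: the rings of invariants are equal; they have equal dimension; $Gv$ is dense in $Hv$ for generic $v$.

\begin{lem}\label{zero}
Let $G\le\GL(V)$ be simple and irreducible, with maximal torus $T$. Then $\dim k[V]^G\ge\dim V^T$. Equality holds if the highest weight is the highest short root and $V^T\ne0$. It also holds for the adjoint module of $G_2$ when $p=2$.
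\end{lem}

Here all roots of a simply laced system count as short.

\begin{proof}
The orbit of a $T$-fixed vector is closed and meets $V^T$ in a finite set, and invariants separate closed orbits. This gives the inequality.

In the special cases, the nonzero weights are roots $\alpha$, each of multiplicity one. By \eqref{dim} it is enough to see that no such root vector $e_\alpha$ kills $V^T$, for then a generic $v\in V^T$ has $\dim Gv\ge\dim V-\dim V^T$. If one short $e_\alpha$ killed $V^T$, all would, and $G$ would fix $V^T$. For the adjoint module of $G_2$, it suffices that no root is divisible by 2 in the weight lattice.
\end{proof}

We quote the following from \cite{Lub}, together with the tensor product theorem. Suppose $G\le\GL(V)$ is simple and irreducible and $\dim V\le\dim G+1$. Then the highest weight is a root, or $V$ is one of:
\begin{equation}\label{list}
\parbox{0.84\textwidth}{the natural module of a classical group; for $\SL_n$, the module $\wedge^2W$, $S^2W$ ($p\ne2$), $W\ot W'$, or $\wedge^3W$ ($n=6,7,8$); a spin module for $B_n$ ($n\le6$); a half-spin module for $D_n$ ($n\le7$); $(A_1,3\la_1)$ with $p\ne2,3$; $(A_3,\la_1+\la_2)$ with $p=3$; $(C_3,\la_3)$ with $p\ne2$; $(E_6,\la_1)$; $(E_7,\la_7)$.}
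\end{equation}
If the highest weight is a root and $\dim V^T\le1$, then $(G,V)$ is in Table \ref{few}. The statements below about the smallest modules of a group are also read off from this list.

\section{Tensor products}

\begin{lem}\label{nonsimple}
Let $G<H\le\GL(V)$ have the same invariants, with $G$ simple and irreducible and $H$ semisimple. If $H$ is not simple, then $(G,V)$ is in the last row of Table \ref{same}.
\end{lem}

\begin{proof}
Write $V=V_1\ot V_2$ and $H=H_1\ot H_2$, with $H_i\le\SL(V_i)$ and $1<\dim V_1\le\dim V_2$. A generic $v$ is an injective map $V_1^*\to V_2$, so its stabilizer in $H_1$ is trivial. As $G$ acts nontrivially on $V_1$,
\[
\dim Hv=\dim Gv\le\dim G\le\dim H_1=\dim H_1v.
\]
So $\dim G=\dim H_1$, and $Hv=H_1v$ because $H_1$ is normal. Thus $H_2$ preserves the image of $v$, so $v$ is bijective and $v^{-1}H_2v\le H_1^\top$. This holds for generic isomorphisms $v$, hence for all of them, and therefore $H_1=\SL(V_1)$. So $G$ is isogenous to $\SL_n$ with $n=\dim V_1=\dim V_2$, and irreducibility gives $V=W\ot W'$.
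\end{proof}

The next proof uses the standard horospherical degeneration of the diagonal of $G\times G$.

\begin{lem}\label{toral}
Let $G\le\GL(V)$ be simple and irreducible. If $V$ is tensor decomposable, then $G_v^\circ$ is a (possibly trivial) torus for generic $v$.
\end{lem}

\begin{proof}
Write $V=V_1\ot V_2$ with $1<a=\dim V_1\le\dim V_2$. Work in the simply connected cover, with big cell $U^-TU$ and rank $r$. Note that $r<a$.

We first choose at most $r$ extremal weights of $V_2$ so that each positive root pairs positively with one of them. Let $\Psi$ be the system of roots orthogonal to the weights chosen so far. While $\Psi$ is nonempty, pick an extremal weight not orthogonal to $\Psi$ and make it $\Psi$-dominant using the Weyl group of $\Psi$. Each step lowers the rank of $\Psi$.

Extend the corresponding weight vectors to independent weight vectors $w_1,\dots,w_a$ in $V_2$, listed by nonincreasing height. Let $v_1,\dots,v_a$ be a weight basis of $V_1$, listed by nondecreasing height, and put $v_0=\sum v_i\ot w_i$. Suppose $u\ot u'$ fixes $v_0$, with $u\in U$ and $u'\in U^-$. Writing $u^{-1}v_i=v_i+\sum_{j>i}c_{ij}v_j$, we get
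\[
u'w_j-w_j=\sum_{i<j}c_{ij}w_i.
\]
The left side involves only heights below that of $w_j$ and the right side involves none, so both vanish. Hence $u=1$ and $u'$ fixes every $w_j$. The subgroup of $U^-$ fixing every $w_j$ is $T$-stable and contains no root subgroup, so $u'=1$.

Now let $\rho$ be a strictly dominant cocharacter and let $\gamma_t$ be conjugation by $\rho(t)$. On $U^-\times T\times U$ define
\[
\phi_t(u',s,u)=\gamma_t^{-1}(u')\,s\,u\ \ot\ u'\,s\,\gamma_t(u)\ \in\GL(V).
\]
This family extends to $t=0$, with $\phi_0=su\ot u's$. Let $Z_{t,v}$ be the set of triples for which $\phi_t$ is unipotent and fixes $v$. By the previous paragraph $Z_{0,v_0}$ is finite. By semicontinuity of fiber dimension, the identity is isolated in $Z_{t,v}$ for generic $(t,v)$. For $t\ne0$, conjugation by $\rho(t)\ot1$ carries $\phi_t(u',s,u)$ to the element $u's\gamma_t(u)$ of $G$. So the stabilizer in $G$ of the generic vector $(\rho(t)\ot1)v$ has no unipotent subgroup of positive dimension.
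\end{proof}

\begin{cor}\label{tensor}
Let $G\le\GL(V)$ be simple and irreducible.
\begin{enumerate}
\item If a simple group $H>G$ has the same invariants as $G$, then $V$ is tensor indecomposable for $H$.
\item If $V$ is tensor decomposable for $G$, then generic $G$-orbits are closed.
\end{enumerate}
\end{cor}

\begin{proof}
(1) For generic $v$, the set $GH_v$ is dense in $H$. If $V$ were decomposable, Lemma \ref{toral} would give a maximal torus $T$ of $H$ with a dense orbit on the affine variety $H/G$. Take a nonconstant $T$-eigenfunction on $H/G$. The product of its Weyl translates is $T$-invariant, and it is nonconstant because the units of $k[H]$ are constant. This is a contradiction.

(2) We repeat Popov's argument \cite{Pop}. Choose a $G$-stable dense open set $\Omega\subseteq V$ on which $G_v^\circ$ is a torus and $\dim Gv$ has a constant value $m$. For $v\in\Omega$ the orbit $Gv$ is affine. If it is not closed, its boundary therefore has dimension $m-1$. The boundary lies in $V\setminus\Omega$ and in the fiber through $v$ of the quotient map $V\to\operatorname{Spec}k[V]^G$. A component of $V\setminus\Omega$ of codimension one is the zero set of an invariant, so it misses this fiber. By \eqref{dim}, the other components meet a generic fiber in dimension at most $m-2$, if at all.
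\end{proof}

\section{Tangent hyperplanes}

In this section $G\le\GL(V)$ is simple and $V^*=L(\la)$, with highest weight vector $y$ for a Borel subgroup $B$. Let $X=X_G$ be the orbit of $[y]$ in $\PP(V^*)$. It is the unique closed orbit; put $d=\dim X$. For $x\in X$, let $E_x\subseteq V^*$ be the tangent space to the cone over $X$, and put $E=E_{[y]}$. We call $v\in V$ \emph{tangent at $x$} if $v\in E_x^\perp$. The pairs $(x,v)$ of this kind form a variety of dimension $\dim V-1$. Its image $GE^\perp$, the cone over the dual variety of $X$, is thus a proper closed subset of $V$.

We say that $\la$ is \emph{small} if, up to a graph automorphism, it is one of:
\begin{equation}\label{small}
\begin{array}{ll}
A_n\colon\ \la_1,\ \la_2;\ \la_3\text{ for }n=5,6&\quad B_n\colon\ \la_1;\ \la_n\text{ for }n\le6\\
C_n\colon\ \la_1,\ \la_2;\ \la_3\text{ for }n=3&\quad D_n\colon\ \la_1;\ \la_n\text{ for }n\le7\\
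E_6\colon\ \la_1\qquad E_7\colon\ \la_7&\quad F_4\colon\ \la_4\qquad G_2\colon\ \la_1.
\end{array}
\end{equation}

\subsection*{Over the complex numbers}
Here $E$ has a basis consisting of $y$ and the vectors $e_{-\alpha}y$ for the roots $\alpha$ with $(\la,\alpha)>0$. Omitting the highest root gives a $B$-stable hyperplane $F\subset E$.

\begin{prop}\label{bertini}
Let $k=\C$. If $\la$ is not small, then $GE^\perp$ is a hypersurface and $GF^\perp=V$.
\end{prop}

\begin{proof}
Assume that the conclusion fails. We claim that, for $L=E^\perp$ or $L=F^\perp$, a generic $v\in L$ is tangent at some point other than $[y]$. If $GE^\perp$ is not a hypersurface, this holds for $E^\perp$ by the fiber dimension theorem. If it is a hypersurface, then it equals the irreducible proper closed set $GF^\perp$ that contains it, and the claim holds for $F^\perp$.

By Bertini's theorem, the point of tangency is a base point of $L$, so it lies in $X\cap\PP(E)$, which is a union of Bruhat cells. Hence there is a cell $Z\subseteq\PP(E)$, other than $\{[y]\}$, such that a generic $v\in L$ is tangent somewhere on $Z$. Take $z\in Z$ and put $e=\dim(E\cap E_z)$. Tangency at $z$ imposes at least $d+1-e$ linear conditions on $L$, and the tangent space at $z$ to the cone over $Z$ lies in $E\cap E_z$. Therefore
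\[
d+1-e\le\dim Z\le e-1.
\]

The ideal of $X$ is generated by quadrics (Kostant; see \cite[\S3.5]{BK}). So the line $\ell$ through $[y]$ and $z$ lies in $X$, and $E\cap E_z\subseteq E_x$ for every $x\in\ell$. Let $\mathcal E$ be the bundle on $\ell$ with fibers $E_x$. Then $\mathcal E(1)$ is an extension of $T_X|_\ell$ by $\mathcal O$, so it is globally generated of degree $\iota:=-K_X\cdot\ell$. It has a subbundle $\mathcal O(1)^e$. Thus $\iota\ge e$ and
\begin{equation}\label{index}
2\iota\ge d+2.
\end{equation}

It remains to solve \eqref{index}. If $\la$ is fundamental, then $\iota\la$ is the sum of the $d$ roots with $(\la,\alpha)>0$. Table \ref{fano} gives the familiar values, and the solutions are exactly \eqref{small}. The table also shows that $\iota\le h\le d+1$ for fundamental weights, where $h$ is the Coxeter number.

Suppose $\la$ is not fundamental. As $\ell$ has degree one, it is contracted by the projection from $X$ to the flag variety $X'$ of $\la-\la_i$, for some $\la_i$ with coefficient 1 in $\la$. So $\ell$ is a line in a fiber $X''$. This fiber is the variety of a fundamental weight for a simple factor of a proper Levi subgroup, whose Coxeter number is less than $h$. Hence $\iota\le\dim X''+1$ and $\iota\le h-1\le\dim X'$. Adding these contradicts \eqref{index}.
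\end{proof}

\begin{table}[ht]
\begin{tabular}{ll}
variety&$(d,\iota)$\\ \hline
$\SL_n$, $j$-planes&$(j(n-j),\ n)$\\
$\Sp_n$, isotropic $j$-planes&$(j(n-j)-\binom j2,\ n-j+1)$\\
$\SO_n$, isotropic $j$-planes, $2j\le n-3$&$(j(n-j)-\binom{j+1}2,\ n-j-1)$\\
$B_{n-1}$ or $D_n$, pure spinors&$(\binom n2,\ 2n-2)$\\
$G_2$&$(5,5)$, $(5,3)$\\
$F_4$&$(15,8)$, $(20,5)$, $(20,7)$, $(15,11)$\\
$E_6$ ($\la_1,\dots,\la_4$)&$(16,12)$, $(21,11)$, $(25,9)$, $(29,7)$\\
$E_7$&$(33,17)$, $(42,14)$, $(47,11)$, $(53,8)$,\\
&$(50,10)$, $(42,13)$, $(27,18)$\\
$E_8$&$(78,23)$, $(92,17)$, $(98,13)$, $(106,9)$,\\
&$(104,11)$, $(97,14)$, $(83,19)$, $(57,29)$
\end{tabular}
\caption{Dimension and index for the fundamental weights}\label{fano}
\end{table}

For small weights we quote two classical facts over $\C$.
\begin{itemize}
\item[(C1)] $GE^\perp$ is a hypersurface, except for $(A_n,\la_1)$, $(C_n,\la_1)$, $(A_{2m},\la_2)$, $(B_4,\la_4)$, and $(D_5,\la_5)$ \cite{KM}.
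\item[(C2)] Leaving aside $(C_n,\la_2)$ for $n\ge3$ and $(F_4,\la_4)$, the ring of invariants has dimension 2 for $(B_6,\la_6)$ and at most 1 otherwise \cite[Summary table]{PV}.
\end{itemize}

\subsection*{In any characteristic}
For basic weights, the space $E$ looks as it does over $\C$.

\begin{lem}\label{immersion}
Suppose $\la$ is basic and $V$ is not the $6$-dimensional module for $G_2$. Then $e_{-\alpha}y\ne0$ for every root $\alpha$ with $(\la,\alpha)>0$.
\end{lem}

\begin{proof}
Let $\alpha$ be a counterexample of least height. Applying $e_\alpha$ shows that $p$ divides $\langle\la,\alpha^\vee\rangle$, so $\alpha$ is not simple. Choose a simple root $\beta$ with $(\alpha,\beta)>0$. By Chevalley's formulas, $\operatorname{Ad}(x_\beta(t))e_{-\alpha}$ involves $e_{-s_\beta\alpha}$ with coefficient $\pm t^j$. The one exception is $\alpha=2\alpha_1+\alpha_2$ in $G_2$, where the coefficient is $\pm2t$. If $p=2$ in that case, then $\alpha^\vee=2\alpha_1^\vee+3\alpha_2^\vee$ forces $\la=\la_1$, which was excluded.

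As $x_\beta(t)$ fixes $y$, it follows that $e_{-s_\beta\alpha}y=0$, and so $(\la,s_\beta\alpha)=0$ by minimality. That is, $\langle\la,\alpha^\vee\rangle=\langle\beta,\alpha^\vee\rangle\langle\la,\beta^\vee\rangle$. Hence $0<\langle\la,\beta^\vee\rangle<p$ and $\langle\beta,\alpha^\vee\rangle=p$, contrary to $\la$ being basic.
\end{proof}

\begin{prop}\label{special}
Suppose $\la$ is basic.
\begin{enumerate}
\item Unless $(G,V)$ is $(B_4,\la_4)$ or is in Table \textup{\ref{few}(a)}, some nonzero invariant vanishes on $GE^\perp$.
\item If $\la$ is not small and $E'$ is a proper subspace of $E$ containing $y$, then no nonzero invariant vanishes on $E'^\perp$.
\item $\dim k[V]^G$ is at most its value for the same highest weight over $\C$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal G$ be the simply connected Chevalley group over $A=\Z_{(p)}$, with Borel subgroup $\mathcal B$. Let $M$ be the dual of its Weyl module of highest weight $\la$, so that $V$ is a submodule of $M\ot k$.

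For (1) and (2) we may assume that Lemma \ref{immersion} applies. Then the bases of $E$ and $F$ given above define $\mathcal B$-stable direct summands of the Weyl module, and define $E$ and $F$ over $k$ as well. Let $\mathcal L\subset M$ be the annihilator of either summand. The map $\mathcal G\times^{\mathcal B}\mathcal L\to M$ is proper, so its image is a closed cone $D$, and $\dim D_k\ge\dim D_\C$. The intersection $D_k\cap V$ is $GE^\perp$ or $GF^\perp$. So the codimensions of these sets in $V$ are no larger than they are over $\C$.

Now (1) follows from Proposition \ref{bertini} and (C1), because a $G$-stable hypersurface is the zero set of an invariant.

In (2), we know that $GF^\perp=V$. Suppose an invariant $f$ vanishes on $E'^\perp$. The hyperplanes $E''$ of $E$ that contain $y$ and satisfy $f(E''^\perp)=0$ form a nonempty projective $B$-variety, so one of them is $B$-stable. It is obtained by omitting one basis vector $e_{-\alpha}y$. If $\alpha+\beta$ were a root for some simple $\beta$, and $\alpha'$ were the top of the $\beta$-string through $\alpha$, then $x_\beta(1)e_{-\alpha'}y$ would involve $\pm e_{-\alpha}y$. So $\alpha$ is the highest root, $E''=F$, and $f=0$.

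For (3), Seshadri's theorem \cite{Ses} says that $A[M]^{\mathcal G}$ is finitely generated and that its points over an algebraically closed field parametrize the closed orbits over that field. This ring is graded and free over $A$, so its fibers have equal dimension. Closed orbits in $V$ are closed in $M\ot k$, and the claim follows.
\end{proof}

\section{Groups with the same closed orbit}

The first half of the next proof recovers a known list by Onishchik's method of comparing Coxeter numbers; see \cite{Oni}, \cite{Dem}, and \cite{LSS}. The second half is a form of the transfer principle of invariant theory.

\begin{prop}\label{transitive}
Let $G<H\le\GL(V)$ be simple irreducible groups with the same invariants. If $X_G=X_H$, then $V$ is the natural module of a classical group $H$ (up to graph automorphisms) or a half-spin module for $H$ of type $D_6$.
\end{prop}

\begin{proof}
The highest weight of $V$ for $H$ is basic by Corollary \ref{tensor}(1). Being irreducible, $G$ lies in no proper parabolic subgroup of $H$.

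By hypothesis there is a bijective morphism $G/P\to H/Q$ of flag varieties, so they have the same $\ell$-adic Betti numbers. The product formula for Poincar\'e polynomials shows that the reflection groups $W_G\times W_Q$ and $W_H\times W_P$ have the same degrees greater than 1. The Coxeter number is the largest degree of a Weyl group, and it exceeds every degree of a proper parabolic subgroup. So $G$ and $H$ have the same Coxeter number $h$. As dimension is rank times $h+1$, the rank of $G$ is smaller.

If $H$ is exceptional, this forces $(G,H)=(F_4,E_6)$, which is impossible because 9 is not a degree of $W_G\times W_Q$. So $H$ is classical, and $G$ acts nontrivially on its natural module, of dimension at most $h+2$. By \eqref{list} there are three cases, up to graph automorphisms.
\begin{enumerate}
\item[(i)] $H$ has type $A_{2m-1}$ with $m\ge2$, and $G$ preserves a symplectic form. The only flag varieties of $H$ on which $\Sp_{2m}$ is transitive are the two projective spaces, so $V=L(a\la_1)$.
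\item[(ii)] $H$ has type $D_{m+1}$ with $m\ge3$, and $G$ has type $B_m$, $C_m$, or $G_2$. After applying triality if $m=3$, the natural module is reducible for $G$, with just one nontrivial composition factor. Being self-dual, it has a nonzero $G$-fixed vector, necessarily nonsingular. For $1\le j\le m$, some but not all singular $j$-planes are orthogonal to that vector. So $V=L(a\la_{m+1})$.
\item[(iii)] $H$ has type $B_3$ or $C_3$, and $G=G_2$. Then 4 is a degree of $W_Q$, so $V=L(a\la_1)$. If $p=2$, then $a=1$ and we are done. Otherwise $H$ has type $B_3$, and $G$ fixes a nonsingular vector in the spin module.
\end{enumerate}

Pass to simply connected covers. Let $N$ be, respectively, the module of alternating forms, the natural module, or the spin module. It contains a $G$-fixed vector $n_0$ such that $H\cdot kn_0$ is dense in $N$. Let $n\in N$ be a highest weight vector and $R$ the maximal parabolic subgroup stabilizing $kn$. Let $\xi$ be a central cocharacter of a Levi factor of $R$, with positive weight on $n$.

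The lowest $\xi$-weight space $V_-$ of $V$ has negative weight and is irreducible for the derived group of the Levi factor. Up to duality it is, respectively, $L(a\la_1)$ for $\SL_2$, $L(a\la_m)$ for $D_m$, or $L(a\la_1)$ for $\SL_3$. If the conclusion fails, then $V_-$ is not in Table \ref{few}(a), so it has a nonconstant homogeneous invariant $\phi$ by Proposition \ref{special}(1). Choose $v\in V_-$ with $\phi(v)\ne0$, and extend $\phi$ to $V$ by projection. For suitable $i,j>0$, the function $(w,tn)\mapsto\phi(w)^it^j$ on $V\oplus kn$ is $R$-invariant. So $0$ is not in the closure of $R(v,n)$. As $H/R$ is complete, $0$ is not in the closure of $H(v,n)$ either.

On the other hand, let $\psi$ be any $H$-invariant on $V\oplus N$. For $c\in k$, the function $\psi(\,\cdot\,,cn_0)$ is $G$-invariant, hence $H$-invariant. Since $\xi$ contracts $v$ to $0$, for $g\in H$ we have
\[
\psi(v,gcn_0)=\psi(g^{-1}v,cn_0)=\psi(0,cn_0)=\psi(0,gcn_0).
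\]
By density, $\psi(v,n)=\psi(0,n)=\psi(0,0)$. So $0$ is in the closure of $H(v,n)$, a contradiction.
\end{proof}

\section{Groups with the same invariants}

\begin{prop}\label{examples}
In each row of Table \ref{same}, $k[V]^G=k[V]^H$.
\end{prop}

\begin{proof}
It suffices to compare dimensions. In the four middle rows, Lemma \ref{zero} applies to both groups, and their zero weight spaces agree.

In the last row, $G$ acts on matrices by $x\mapsto gx\sigma(g)^{-1}$ for a Steinberg endomorphism $\sigma$. By the Lang--Steinberg theorem, the $G$-orbit of a nonzero scalar matrix $c$ is $c\SL_n$, which is also its $H$-orbit.

In the first row, the tangent spaces $E_x$ for $\Spin_{11}$ at the highest and lowest weight lines are complementary. Indeed, their weights are those $\frac12(\pm1,\dots,\pm1)$ with at most two, respectively at least three, minus signs. So the secant lines of $X_G$ fill a dense subset of $\PP(V)$. A generic secant is $G$-conjugate to the one through these two points, on which the maximal torus has a dense orbit. Hence $\dim k[V]^G\le1$, while $\dim k[V]^H\ge1$ by Proposition \ref{special}(1).
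\end{proof}

\begin{thm}\label{classify}
Let $G\le\GL(V)$ be simple and irreducible, and not in Table \ref{few}. Then $k[V]^G\ne k$. If some semisimple $H>G$ has the same invariants as $G$, then $(G,V)$ is in Table \ref{same}.
\end{thm}

\begin{proof}
There is a nonzero $G$-invariant $f$ that vanishes on all vectors tangent to $X_G$. If $V$ is tensor indecomposable, this is Proposition \ref{special}(1). Otherwise Corollary \ref{tensor}(2) provides a closed orbit disjoint from the closed set of tangent vectors, and an invariant separates the two. In particular $k[V]^G\ne k$.

Now let $H$ be given. By Lemma \ref{nonsimple} and Corollary \ref{tensor}(1), we may assume that $H$ is simple with basic highest weight $\la$. We claim that $\la$ is small. The set $X_H$ is closed and $G$-stable, so it contains $X_G$. If they are equal, apply Proposition \ref{transitive}. If not, then at a point of $X_G$ the tangent space $E'$ for $X_G$ is a proper subspace of the one for $X_H$. The $H$-invariant $f$ vanishes on $E'^\perp$, so Proposition \ref{special}(2) gives the claim.

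We finish by going through \eqref{small}. Note that if $G$ and $H$ have equal rank, then $G$ is generated by root subgroups of $H$, and its Weyl group is transitive on the extremal weights of $V$.

\case{$(H,\la)$ is $(C_n,\la_2)$ with $n\ge3$, or $(F_4,\la_4)$}
The zero weight space is nonzero. By Lemma \ref{zero} and \eqref{dim}, $\dim G$ is at least the number of short roots of $H$, namely $2n(n-1)$ or 24.

Suppose $G$ has smaller rank than $H$. Groups of rank at most 3 have dimension at most 21, and classical groups of rank less than $n$ have dimension at most $(n-1)(2n-1)$. So $H$ has type $C_n$ and $G$ is exceptional, with a nontrivial module of dimension $2n$. This leaves only $G_2<\Sp_6$ with $p=2$.

Suppose the ranks are equal. Then $G$ contains a short root subgroup of $H$, since it does not fix the zero weight space. The short roots are the extremal weights, so $G$ contains all the short root subgroups. These generate $H$ unless $p=2$, and then $G$ has type $D_n$ in $C_n$, or type $D_4$ or $C_4$ in $F_4$. All of these are in Table \ref{same}.

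\case{$(H,\la)$ is $(B_6,\la_6)$}
By (C2), Proposition \ref{special}(3), and \eqref{dim}, we have $\dim G\ge62$. So $G$ has type $D_6$. But its Weyl group has two orbits on the weights of $V$, so this case does not occur.

\case{Remaining cases}
The same three facts give $\dim k[V]^G\le1$ and $\dim V\le\dim G+1$. The highest weight for $G$ is not a root, for then Lemma \ref{zero} would put $(G,V)$ in Table \ref{few}. Nor is $V$ the spin module for $B_6$. Indeed, $B_6<D_7$ have the same closed orbit, so Propositions \ref{transitive} and \ref{special}(1) give $\dim k[V]^{B_6}>\dim k[V]^{D_7}\ge1$.

Removing Table \ref{few} from \eqref{list} now leaves the following for $(G,V)$:
\begin{enumerate}
\item[(a)] $\SL_n$ on $\wedge^2W$ (even $n\ge6$), $S^2W$ ($n\ge3$), or $W\ot W'$ ($n\ge3$);
\item[(b)] the isolated cases below, with $p\ne2$ in the starred ones.
\end{enumerate}
\[
\begin{array}{c|ccccccccccc}
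G&A_1^*&C_3^*&A_3&A_5^*&E_6&B_5^*&D_6^*&A_6&A_7&E_7^*&D_7\\ \hline
\dim V&4&14&16&20&27&32&32&35&56&56&64
\end{array}
\]
The starred modules are symplectic and the rest of (a) and (b) are not self-dual. So $H$ has a nonconstant invariant but no quadratic one. Discarding the entries of \eqref{small} with a dense orbit or a quadratic invariant, we find that $H$ is $\SL_{2m}$ on $\wedge^2k^{2m}$ with $m\ge3$, or is one of $C_3$, $A_5$, $E_6$, $B_5$, $D_6$, $A_6$, $E_7$, $D_7$ acting as in (b).

No dimension in (b) is a triangular number. So if $H$ is $\SL_{2m}$, then $G$ is as in (a), with $n<2m$. It is irreducible on $k^{2m}$, whence $2m\ge\max\{6,\binom n2\}$. Together with $\binom{2m}2=\dim V\le n^2$, this forces $n=4$ and $\dim V=15$, which is not a case of (a).

For the other $H$, matching the values of $\dim V$ leaves $(G,H)=(B_5,D_6)$, $(A_7,E_7)$, or $(A_7,D_7)$. The first is in Table \ref{same}. The second is impossible because $\wedge^3k^8$ is not self-dual, and the third because $D_7$ has no subsystem of type $A_7$.
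\end{proof}

\section{Main theorem}\label{main.sec}

Now let $k$ be any field, with algebraic closure $\bar k$, and put $\bar V=V\ot\bar k$.

\begin{thm}[Garibaldi--Guralnick]\label{MT}
Let $G<\GL(V)$ be an absolutely simple algebraic group over $k$ that acts absolutely irreducibly. Assume that $(G(\bar k),\bar V)$ is not in Table \ref{few}. Then exactly one of the following holds.
\begin{enumerate}
\item For some homogeneous $f\in k[V]^G$, the group $\{g\in\GL(\bar V)\mid f\circ g=f\}$ has identity component $G(\bar k)$.
\item $(G(\bar k),\bar V)$ is in Table \ref{same}.
\end{enumerate}
In case \textup{(1)}, one may take for $f$ the product of any finite set of nonconstant homogeneous generators of $k[V]^G$.
\end{thm}

\begin{proof}
If (2) holds, then (1) fails by Proposition \ref{examples}. Suppose (2) fails. Invariants commute with extension of the base field, so nonconstant homogeneous generators $f_1,\dots,f_s$ of $k[V]^G$ also generate $\bar k[\bar V]^G$. We have $s\ge1$ by Theorem \ref{classify}.

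Let $H$ be the identity component of the stabilizer of $f=f_1\cdots f_s$. It contains $G(\bar k)$, so it is irreducible, and hence reductive with scalar center. Only finitely many scalars fix $f$, so $H$ is semisimple. As in \cite{GG15}, we use that a connected group without characters fixes each irreducible factor of an invariant. Thus $H$ fixes every $f_i$ and has the same invariants as $G$. By Theorem \ref{classify}, $H=G(\bar k)$.
\end{proof}

\end{document}
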